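# Magnon Interactions and the Phase Sequence of the Quantum ANNNI Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the sequence of modulated phases extends at the multiphase point of a Heisenberg magnet with competing axial exchange and large single-ion anisotropy $D$. The domain walls are taken to be flat, but we make no expansion in $1/S$, and our estimates are uniform in the wall spacing. The long-period phases are controlled by a repulsion between the magnon clouds of neighboring walls, which is absent at leading order in $1/S$. Without transverse exchange in the planes, every period $4,6,8,\dots$ occurs. With it, the sequence ends at a period proportional to $D^2\ln D$, whose coefficient we obtain exactly.

---

A magnet or an alloy with competing interactions can pass through many commensurate structures as one parameter is changed. Fisher and Szpilka [1] showed how to deduce such a sequence from the forces between domain walls. If two walls repel at every distance, the period grows without limit. If they bind at some distance, the sequence stops. The outcome depends on the sign of an exponentially small energy, which an approximation designed for nearby walls need not get right. Here we find that sign for walls that interact through the quantum fluctuations of spins of finite magnitude $S$.

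We study

$$
\begin{aligned}
S^2\mathcal H={}&-J_1\sum_{i,j}\mathbf S_{i,j}\cdot\mathbf S_{i+1,j}+J_2\sum_{i,j}\mathbf S_{i,j}\cdot\mathbf S_{i+2,j}+D\sum_{i,j}\big[S^2-(S^z_{i,j})^2\big]\\
&-\sum_{i\langle jj'\rangle}\big[J_0S^z_{i,j}S^z_{i,j'}+J_\perp(S^x_{i,j}S^x_{i,j'}+S^y_{i,j}S^y_{i,j'})\big],
\end{aligned}\tag{1}
$$

where $i$ numbers the layers of a cubic lattice and $j$ the sites of a layer. At $D=\infty$ this is the axial next-nearest-neighbor Ising (ANNNI) model [2]. When $\lambda\equiv J_1/J_2=2$, all stackings of up and down domains at least two layers wide are degenerate [3]. We write $\langle n\rangle$ for the stacking in which every domain has width $n$.

Harris, Micheletti and Yeomans [4,5] introduced Eq. (1) with $J_\perp=J_0$. They dropped the $J_\perp$ term, worked to leading order in $1/S$, and found the sequence $\langle2\rangle,\langle3\rangle,\dots$ for $n\ll(D/J_2)^{1/2}$. At larger $n$ their two-wall energy comes periodically close to zero. Some phases are then skipped, and the sign of the energy rests on small corrections. They concluded that the sequence is probably infinite [5]. For the related transverse-field model, recent work establishes the first four steps of a sequence [6].

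We keep the magnon interactions and the in-plane fluctuations, and retain one idealization of Refs. [4,5]: the walls are flat and do not tunnel. To make this precise, assign a sign $\sigma_i$ to each layer and let $N_r=S-\sigma_iS^z_r$ count the magnons at $r=(i,j)$. We remove the fully reversed state $N_r=2S$ from each site. That state first affects the energy at order $4S$ in the transverse exchange. The energy of a stacking is the exact lowest eigenvalue of Eq. (1) on the remaining space. A *ground state* is a periodic stacking of least energy per site.

We measure energies in units of the single-ion gap $D(2S-1)/S^2$ and put $\epsilon=J_2S/[2(2S-1)D]$. Apart from its classical part, the Hamiltonian is

$$
H=\sum_r u(N_r)+2\epsilon\sum_{\langle rs\rangle}g_{rs}\Big[\sigma_r\sigma_s\Big(\frac{N_rN_s}{S}-N_r-N_s\Big)+t_{rs}\Big].\tag{2}
$$

Here $u(N)=N(2S-N)/(2S-1)$, which is at least 1 for $N\neq0$. The coefficient $g_{rs}$ is $1$, $-\lambda$ and $-J_0/J_2$ on the $J_2$, $J_1$ and in-plane bonds. Let $b_r=S_r^{\pm}/\sqrt{2S}$ for $\sigma_r=\pm1$. The transverse term $t_{rs}$ is $b_r^\dagger b_s+{\rm h.c.}$ for parallel spins and $b_r^\dagger b_s^\dagger+{\rm h.c.}$ for antiparallel spins, multiplied by $J_\perp/J_0$ within a plane.

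The energy per unit area of a stacking with widths $n_\alpha$, relative to the ferromagnet, is [1,7]

$$
E=\sum_\alpha\big[E_w+V_2(n_\alpha)+V_3(n_\alpha,n_{\alpha+1})+\cdots\big].\tag{3}
$$

The potential $V_k$ is the energy of $k$ walls, minus the energies with the first or the last removed, plus the energy with both removed. Classical terms occur only in $E_w=4S\epsilon(\lambda-2)+O(\epsilon^2)$ and $V_2(1)=8S\epsilon+O(\epsilon^2)$.

Our results are the following. Fix $S\ge3/2$, the ratios $J_0/J_2>0$ and $J_\perp/J_2\ge0$, and a number $0<\eta<1$. Take $\epsilon$ sufficiently small, and let $\lambda$ vary in $[1.9,2.1]$.

**(A)** *If $J_\perp=0$, then $V_2(n)>0$ for all $n$. Every $\langle n\rangle$ with $n\geq2$ is the unique ground state on an interval of $\lambda$, and these intervals occur in order of increasing $n$.*

**(B)** *If $J_\perp>0$, the same holds for $n\le(1-\eta)n_*$, where*

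$$
n_*=\frac{3J_2}{32\pi SJ_\perp}\,\frac{\ln(1/\epsilon)}{\epsilon^2}.\tag{4}
$$

*No $\langle n\rangle$ with $n\ge(1+\eta)n_*$ is a ground state.*

In case (A) we set $n_*=\infty$. We first treat small separations. We then find the magnon cloud of one wall, express $V_2$ in terms of it, and finally minimize Eq. (3). Positive constants $C,c$ are independent of $\epsilon$, $\lambda$, the separations and the volume. The symbol $\asymp$ means equality up to such constants.

We use two known facts about weak, bounded, finite-range perturbations of independent sites with a unique gapped ground state. Both hold uniformly in the volume. First, the ground state remains unique, and the excitation energies lie in the intervals

$$
[(1-C\epsilon)e,\ (1+C\epsilon)e],\tag{5}
$$

where $e$ runs over the eigenvalues of $\sum_ru(N_r)$ [8]. Second, the cluster expansion of the ground state converges [9]. The expectation of an operator $A$ on $m$ sites is therefore analytic in fixed complex discs around $\epsilon=0$ and $\lambda=2$, and is bounded there by $C^m\|A\|$.

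By Schwarz's lemma, an expectation that vanishes to order $\epsilon^k$ is at most $C^m\|A\|(C\epsilon)^k$. Power counting thus gives true bounds, and we apply it through two rules.

1. With a single wall between layers 0 and 1, the amplitude for magnons in layers $x_1,x_2,\ldots\geq1$ vanishes to order $\frac12\sum x_\alpha$. This is because each perturbing term raises $\sum x_\alpha$ by at most 2.
2. The connected correlation of operators a distance $d$ apart vanishes to order $d/2$. Operators that change the total $S^z$ have zero mean, so bounds on their correlations survive summation over the in-plane separation. In particular, they hold for Fourier transforms.

To count powers in $V_k$, call the plane between adjacent layers a cut. Each contribution to the energy is a connected cluster of transverse and diagonal terms. Conservation of $S^z$ requires every cut to be crossed an even number of times by transverse terms. Group the cuts so crossed into maximal runs. A run of $m$ cuts needs at least $2\lceil m/2\rceil$ transverse terms, since alternate cuts are crossed by different bonds. Every run contains a wall, since magnons are created only there.

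Diagonal terms vanish on empty sites. To connect the first wall to the last, each remaining gap must therefore be spanned by its own diagonal term, and it contains at most two cuts. There are at most $k-1$ gaps among the $1+\sum n_\alpha$ cuts. Hence

$$
|V_k(n_1,\dots,n_{k-1})|\le(C\epsilon)^{1+\sum_\alpha(n_\alpha-1)}.\tag{6}
$$

The quantum part of $V_k$ is also of order at least $\max(2,k/2)$, which absorbs the prefactor proportional to $k$. For $V_3(2,2)$ the order is at least 4, because two gaps and one run already need four terms.

Let $B(m)$ be twice the largest possible sum of the $|V_k|$ with $k\ge3$ that involve a given domain and contain no width below $m$. The preceding estimates give

$$
B(1)\le C\epsilon^2,\qquad B(2)\le C\epsilon^4,\qquad B(m)\le(C\epsilon)^{2m-1}.\tag{7}
$$

The same counting gives $V_2(n)$ at fixed $n$. For a single wall with up spins in the layers $x\ge1$, let $\mu(x)=S-\langle S^z_{x,j}\rangle$. For $x\geq1$ this is the magnon density. Each step of a shortest process contributes a factor $-\epsilon g_{rs}$. Layer $2k$ is reached by one such process. Layer $2k-1$ is reached by one that leaves the partner magnon in layer $-1$, and by $k$ that leave it in layer 0 and use one $J_1$ bond. To leading order,

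$$
\mu(2k)=\epsilon^{2k},\qquad\mu(2k-1)=(1+k^2\lambda^2)\epsilon^{2k},\qquad\mu(0)=\mu(-1)=2S.\tag{8}
$$

For $n=2m$ or $2m+1$, a cluster without a gap has order at least $2m+2$. At order $2m+1$ there is exactly one diagonal term. It spans the gap, and its expectation factorizes. Thus

$$
V_2(n)\simeq\frac{2\epsilon}{S}\Big[\sum_{\substack{x+y=n-1\\x,y\ge-1}}\mu(x)\mu(y)-\lambda\sum_{\substack{x+y=n\\x,y\ge0}}\mu(x)\mu(y)\Big].\tag{9}
$$

For fixed $m\geq1$, with relative errors $O(\epsilon)$, this gives

$$
\begin{aligned}
V_2(2m+1)&=\frac{2\epsilon^{2m+1}}{S}(4S+m-1),\\
V_2(2m)&=\frac{2\epsilon^{2m+1}}{S}\Big\{(2-\lambda)(4S+m-1)+\lambda^2\Big[4Sm^2+\frac{m(m-1)(2m-1)}3\Big]\Big\}.
\end{aligned}\tag{10}
$$

The limit $S\to\infty$ reproduces Ref. [4]. The new terms describe collisions between the two magnon clouds. Their relative size is $n/S$, so the $1/S$ expansion is not uniform in $n$. We also note that

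$$
V_2(2m+1)/V_2(2m)\le(2-\lambda+\lambda^2)^{-1}+O(\epsilon)<1/3.\tag{11}
$$

To let $n$ grow at fixed $\epsilon$, we need the tail of the cloud of one wall. Take the layers $1-\ell\le i\le\ell$, periodic with side $\ell$, and freeze the spins outside. Let $\Psi$ be the ground state and $K$ the Hamiltonian measured from its energy. For any site operator write $A_{i,q}=\ell^{-1}\sum_je^{iq\cdot j}A_{i,j}$, and define

$$
\xi_q=(b^\dagger)_{0,q}\Psi,\qquad f_{x,q}=\epsilon^{-x/2}b_{x,q}\Psi\quad(x\geq1).
$$

These vectors lie in the sector with momentum $q$ and one extra unit of $S^z$.

Let $\mathcal P$ project on the levels of this sector within $C\epsilon$ of 1. By Eq. (5) and continuity in $\epsilon$, they descend from the $\ell$ states with one magnon on the down side. All other levels exceed $1+c$. To first order $K=1+2\epsilon(d_q+h)$ on these states, where

$$
d_q=2\lambda-2+[4J_0-2J_\perp(\cos q_1+\cos q_2)]/J_2 .
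$$

Let $\psi_m$ be the amplitude in layer $1-m$, and zero unless $1\le m\le\ell$. Then Eq. (2) gives

$$
\Big\langle\psi,\Big(h+2+\frac{\lambda^2}4\Big)\psi\Big\rangle=\sum_m\Big|\psi_{m-1}-\frac\lambda2\psi_m+\psi_{m+1}\Big|^2+2|\psi_2|^2-(2\lambda-2)|\psi_1|^2.\tag{12}
$$

The wall binds this magnon. To see this, take $\psi_1=1$ and $\psi_2=\lambda/6$, and continue $\psi$ so that the squares with $m\ge2$ vanish. The resulting sequence is bounded, so a slow linear cutoff costs arbitrarily little. The value of Eq. (12) is then close to $3-2\lambda+\lambda^2/6<0$. The negative term in Eq. (12) has rank one. For large $\ell$, the lowest eigenvalue $h_0$ of $h$ is therefore separated from the others by at least $c$, and its normalized eigenvector has $Z\equiv|\psi_1|^2\ge c$.

We need this level to one more order, uniformly in $\ell$, and we use Gram matrices as in Ref. [8]. Let $\varphi$ be a polynomial with $\varphi(1)=1$ that vanishes at the other values of $\sum u(N_r)$ on states of at most three magnons. Put $F\psi=\sum_m\psi_m\varphi(K)(b^\dagger)_{1-m,q}\Psi$. Since $KA\Psi=[H,A]\Psi$, the entries of $F^\dagger(K-1)^kF$ are Fourier transforms of local correlations, and power counting applies to them.

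The vector $(K-1)^2\varphi(K)b^\dagger\Psi$ vanishes to second order. Indeed, $K-1$ is of first order on the range of $\mathcal P$. Off that range, $b^\dagger\Psi$ begins at first order with states of at most three magnons, which $\varphi$ removes. Hence $(1-\mathcal P)F$ and $(K-1)(1-\mathcal P)F$ are $O(\epsilon^2)$.

Because $G=F^\dagger F=1+O(\epsilon)$, the map $\mathcal PF$ is onto the range of $\mathcal P$. The eigenvalues of $K-1$ there are those of $G^{-1/2}F^\dagger(K-1)FG^{-1/2}$, up to $O(\epsilon^4)$. The Taylor coefficients of this matrix have finite range. The lowest level of $K$ in the sector is consequently

$$
\omega_q=1+2\epsilon(d_q+h_0)+\epsilon^2\omega^{(2)}(q)+O(\epsilon^3),\tag{13}
$$

where $\omega^{(2)}$ is a trigonometric polynomial of bounded degree and size. This level lies at least $c\epsilon$ below the others, and its eigenvector $\chi_q$ has $\langle\chi_q,\xi_q\rangle=\sqrt Z+O(\epsilon)$. If $J_\perp=0$, each column conserves its own $S^z$, and $\omega_q$ is exactly independent of $q$.

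We now follow the magnon on the up side. For $x\ge3$ the identity $Kb\Psi=[H,b]\Psi$ reads

$$
f_{x-2}-\lambda\epsilon^{1/2}f_{x-1}+wf_x-\lambda\epsilon^{3/2}f_{x+1}+\epsilon^2f_{x+2}=O(C^x\epsilon^{x/2-1}),\tag{14}
$$

where $w=\frac12(K+1)+\epsilon d_q$. The right side collects the nonlinear terms. They require two magnons near layer $x$ and are bounded by rule 1.

Since $w$ is self-adjoint, we may treat it as a number, at least $1-C\epsilon$. The characteristic roots of Eq. (14) are $z$, $\bar z$, $1/(\epsilon z)$ and $1/(\epsilon\bar z)$, where $z$ is the smaller solution of

$$
\epsilon^{1/2}z+\epsilon^{-1/2}z^{-1}=\lambda/2-i(w/\epsilon-2-\lambda^2/4)^{1/2}.
$$

Writing $z=e^{-\nu(w)+i\theta(w)}$, we have

$$
\nu(w)=\tfrac12\ln w+O(\epsilon/w),\qquad\theta(w)=\frac\pi2-\frac\lambda2\Big(\frac\epsilon w\Big)^{1/2}+O(\epsilon/w).\tag{15}
$$

The remainders are analytic in $(\epsilon/w)^{1/2}$ and may be differentiated.

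With $\tau$ the forward shift in $x$, the left side of Eq. (14) is

$$
|z|^{-2}(1-\epsilon z\tau)(1-\epsilon\bar z\tau)(\tau-z)(\tau-\bar z)f_{x-2}.
$$

We invert the two factors containing $\epsilon$ by geometric series. Since $\|f_x\|\le C^x$, the far boundary contributes only $(C\epsilon)^{\ell/2}$ when $x\le\ell/2$. For such $x$ we obtain

$$
f_x-(z+\bar z)f_{x-1}+|z|^2f_{x-2}=O(C^x\epsilon^{x/2-1}).
$$

First-order perturbation theory gives $f_1=O(\epsilon^{1/2})$, $f_2=-\xi+O(\epsilon)$ and $(K-1)\xi=O(\epsilon)$. The homogeneous solution $e^{-x\nu(w)}\cos[x\theta(w)]\,\xi$ therefore has the correct initial values up to $O(\epsilon^{1/2})$.

Let $\nu_q,\theta_q$ be the values of Eq. (15) at $K=\omega_q$. The Green's function $e^{-(x-1)\nu}\sin x\theta/\sin\theta$ is bounded by $Ce^{-x\nu_q}$, so the total error is $O(\epsilon^{1/2}e^{-x\nu_q})$. Replacing $\theta(w)$ by $\theta_q$ costs no more than this, since $|\theta(w)-\theta_q|\le C\epsilon^{1/2}[\nu(w)-\nu_q]$. Thus, for $1\le x\le\ell/2$,

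$$
f_{x,q}=e^{-x\nu_q}\big[\cos(x\theta_q)\,(\sqrt Z\chi_q+\gamma_{x,q})+O(\epsilon^{1/2})\big],\tag{16}
$$

where $\gamma_{x,q}\perp\chi_q$ and $\|\gamma_{x,q}\|\le Ce^{-c\epsilon x}$. By rule 1, Eq. (16) also holds if $b$ is replaced by $\hat b=|0\rangle\langle1|$.

From now on $\nu$ and $\theta$ denote the values at $q=0$. Define the envelope

$$
p(x)=\epsilon^xe^{-2x\nu}I(x),\qquad I(x)=\ell^{-2}\sum_qe^{-2x(\nu_q-\nu)}\qquad(x\ge0),
$$

and set $p(-1)=1$. If $J_\perp=0$, then $I(x)=1$. Otherwise Eqs. (13) and (15) give

$$
2(\nu_q-\nu)=2\epsilon(d_q-d_0)+O(\epsilon^2|q|+\epsilon^3).
$$

For $x\le5n_*$ the error, multiplied by $x$, is $o(1+x\epsilon q^2)$. Gaussian integration then yields

$$
I(x)\asymp\frac1{1+\epsilon x},\qquad I(x)\simeq\frac{J_2}{8\pi J_\perp\epsilon x}\quad(\epsilon x\gg1).\tag{17}
$$

In both cases $p(x+1)\asymp\epsilon p(x)$ for $x\ge0$. We sum the squared norm of Eq. (16) over $q$, using $|\theta_q-\theta|\le C\epsilon^{1/2}|\nu_q-\nu|$. The operators $N$ and $b^\dagger b$ differ only on multiply occupied sites, so

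$$
\sqrt{\mu(x)/p(x)}=\sqrt{Z_x}\,|\cos x\theta|+O(\epsilon^{1/2}),\qquad Z\le Z_x\le Z+Ce^{-c\epsilon x}.\tag{18}
$$

We turn to two walls, with up spins in the layers $1,\dots,n$. Let $n_0\le n\le4n_*$, where $n_0$ is a large constant, and take $4n\le\ell\le16n$. The natural scale of the interaction will be

$$
Q_n=\sum_{x=0}^np(x)p(n-x).
$$

We call a quantity *negligible* if it is $O(C^n\epsilon^{5n/4-C})$. Such a quantity is much smaller than $\epsilon Q_n$, even after multiplication by a power of the volume. Finite-size corrections are negligible, since they begin at order $\ell/2-C$.

We build a trial state in the manner of Heitler and London [10]. Take two independent systems, L and R. The first has only the left wall, and the second is its mirror image and has only the right wall. Their ground-state energies are $E_L$ and $E_R$.

Merge them with the map $M=\bigotimes_rM_r$. Inside the domain, $M_r$ sends $|k,0\rangle$ and $|0,k\rangle$ to $|k\rangle$, and annihilates $|k,l\rangle$ if $kl\ne0$. Outside the domain, it keeps the state of the nearer wall's system and projects the other onto its vacuum. The trial state is $\Phi=M(\Psi_L\otimes\Psi_R)$.

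Write $H=\sum_\Gamma H_\Gamma$, where $\Gamma$ runs over sites and bonds. Then

$$
\begin{aligned}
\zeta&\equiv(H-E_L-E_R)\Phi=\sum_\Gamma T_\Gamma M_{\Gamma^c}(\Psi_L\otimes\Psi_R),\\
T_\Gamma&=H_\Gamma M_\Gamma-M_\Gamma(H^L_\Gamma+H_\Gamma^R).
\end{aligned}\tag{19}
$$

If $\Gamma$ lies outside the domain, $T_\Gamma=0$. Otherwise $T_\Gamma$ acts only on *collisions*, meaning configurations with both an L and an R magnon on $\Gamma$. When $\Gamma$ crosses a wall, a magnon belonging to the other wall suffices for a collision.

Let $x$ be the lowest layer of $\Gamma$ and $n+1-y$ the highest, so that $x+y$ is $n+1$, $n$ or $n-1$. By Eq. (18) a collision has probability at most $Cp(x)p(y)$. The norm $\|T_\Gamma\|$ is $O(1)$ for a site and $O(\epsilon)$ for a bond. By symmetry it suffices to consider the left half, $x\le y$, where

$$
\|T_\Gamma\|^2p(y)\le Cp(n+1-x)\le C^{1+|x|}\epsilon^{-x}p(n+1).\tag{20}
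$$

In every inner product we write $M_s^\dagger M_s=1+Y_s$ on the spectator sites and expand in the $Y_s$. Each $Y_s$ does one of three things: it changes the label of the magnons at $s$, it detects both labels there, or it detects a magnon beyond the far wall. By rule 1, each $Y_s$ costs at least $(n+1)/2$ powers of $\epsilon$, and each collision at least $(n-1)/2$. There are only $O(n^3)$ sites, so the expansion converges rapidly.

It follows that $\|\Phi\|^2=1+O(C^n\epsilon^{n/2})$. Up to negligible terms, $\langle\Phi,\zeta\rangle$ contains at most one $Y_s$, and $\|\zeta\|^2$ contains none. We evaluate these three contributions in turn, writing $O_\Gamma=M_\Gamma^\dagger T_\Gamma$.

The term of $\langle\Phi,\zeta\rangle$ without $Y_s$ is $\sum_\Gamma\langle O_\Gamma\rangle$. Each system has definite $S^z$, so only matrix elements from a collision to a collision contribute. Thus $|\langle O_\Gamma\rangle|\le C\|T_\Gamma\|p(x)p(y)$. These bounds add up to $O(\epsilon Q_n)$ per unit area, except on the $J_2$ bonds with $x,y\ge0$.

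On such a bond, consider collisions with an R magnon at its left end or an L magnon at its right end. They have probability $O(\epsilon^2p(x)p(y))$, and by the Cauchy–Schwarz inequality they too contribute $O(\epsilon Q_n)$. In the remaining collisions there are $k$ L magnons at the left end and $l$ R magnons at the right end, and both numbers are conserved. The diagonal element of $O_\Gamma$ is $2\epsilon kl/S$, or $2\epsilon(2S-k)l/S$ when $x=0$. Per unit area, this contribution is therefore $W_n+O(\epsilon Q_n)$, where

$$
W_n=\frac{2\epsilon}S\sum_{x=0}^{n-1}\mu(x)\mu(n-1-x)>0.\tag{21}
$$

The terms with one $Y_s$ describe the exchange of a magnon between the walls. They already carry $n$ powers of $\epsilon$. For $\Gamma$ in the left half, any further R magnon on $\Gamma$, before or after $O_\Gamma$ acts, costs another $(n-1)/4$ powers. Up to negligible terms we may thus substitute

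$$
O_\Gamma\to\sum_{r\in\Gamma}A_{\Gamma r}\otimes\hat b_r,\qquad Y_s\to\hat b_s\otimes\hat b_s^\dagger,\tag{22}
$$

with $s$ inside the domain. Here $A_{\Gamma r}$ acts on L and is the block of $O_\Gamma$ that removes a single R magnon at $r$. For $x\ge1$ it leaves at least two L magnons on $\Gamma$. Hence $\|A_{\Gamma r}^\dagger\Psi_L\|\le C\|T_\Gamma\|(C\epsilon)^{x_+}$, where $x_+=\max(x,0)$.

Now sum $\langle A_{\Gamma r}\hat b_s\rangle_L\langle\hat b_s^\dagger\hat b_r\rangle_R$ over the sites $s$ of one layer. By Parseval's identity and Eq. (16), the result is at most

$$
C\|T_\Gamma\|(C\epsilon)^{x_+}\big[p(n+1)\,p(n+1-i_r)\big]^{1/2},
$$

where $i_r$ is the layer of $r$. The terms with $s\in\Gamma$, which must be added to complete the Fourier sum, obey the same bound and occur in at most two layers.

By Eq. (20) these bounds add up to $O(\epsilon^{1/2}p(n+1))$ per layer and unit area, with one exception. The exception is the bond joining layers 0 and 2, with $i_r=2$. There the arriving magnon annihilates with the partner in layer 0, and $A^\dagger\Psi_L=2\epsilon[b_0^\dagger\Psi_L+O(\epsilon)]$. Together with its mirror image, this process gives

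$$
X_n=4\epsilon^{n+1}\sum_{x=1}^n\ell^{-2}\sum_q\langle\xi_q,f_{x,q}\rangle\langle f_{n+1-x,q},f_{n-1,q}\rangle,\qquad|X_n|\le C\epsilon np(n).\tag{23}
$$

To bound $\|\zeta\|^2$ we treat the two halves of the sum (19) separately, at the cost of a factor 2. Overlapping pairs $\Gamma,\Gamma'$ give at most $C\sum_\Gamma\|T_\Gamma\|^2p(x)p(y)=O(\ell^2\epsilon Q_n)$. Disjoint pairs give $\langle O_{\Gamma'}^\dagger O_\Gamma\rangle$, in which we may again use Eq. (22).

By rules 1 and 2, the L factor of a disjoint pair, summed over the in-plane separation, is at most $C\|T_\Gamma\|\|T_{\Gamma'}\|(C\epsilon)^{x_++x'_+}$. The R factor is at most $C[p(y)p(y')]^{1/2}$. By Eq. (20) the sum over $x,x'$ converges to $O(\ell^2p(n+1))$. Hence $\|\zeta\|^2\le C\ell^2\epsilon Q_n$.

The two-wall ground-state energy is within $\ell^2(C\epsilon)^n\ll1$ of $E_L+E_R$, and the gap above it is close to 1. By the variational principle and Temple's inequality [11], it differs from the mean energy of $\Phi$ by $O(\|\zeta\|^2)$. We conclude that

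$$
V_2(n)=W_n+X_n+O\big(\epsilon Q_n+\epsilon^{3/2}np(n)\big),\tag{24}
$$

uniformly for $n_0\le n\le4n_*$.

The density (18) comes periodically close to zero, but its convolution $W_n$ does not. Put $\theta=\pi/2-\delta$, with $\delta\asymp\epsilon^{1/2}$. Then $|\cos x\theta|$ is $|\cos x\delta|$ for even $x$ and $|\sin x\delta|$ for odd $x$.

If $n\delta\le1$, the weights $p(x)p(y)$ in Eq. (21) are all comparable, and the terms with $x$ even and $y\ge n/2$ have $|\cos x\theta\cos y\theta|\ge cn\delta$. If $n\delta>1$, the weights are comparable within blocks of about $1/(2\delta)$ consecutive terms. For at least half of each block, neither $x\delta$ nor $y\delta$ is within $1/20$ of a multiple of $\pi/2$. In either case

$$
[c\min(1,n^2\epsilon)-C\epsilon]\,Q_n\le W_n\le CQ_n.\tag{25}
$$

For $\epsilon n\gg1$ we can evaluate both terms of Eq. (24). Let $\beta_n=\cos^2[(n-1)\theta]$. Terms with $\epsilon x$ or $\epsilon y$ bounded make up a vanishing fraction of either sum, so only the bound state in Eq. (16) matters. The average of $\cos^2x\theta\cos^2y\theta$ at $x+y=n-1$ is $(1+2\beta_n)/8$. The average of $\cos x\theta\cos y\theta$ at $x+y=n+1$ is $-\frac12\cos[(n-1)\theta]+O(\epsilon^{1/2})$. Therefore

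$$
W_n=\frac{Z^2}{4S}\,Q_n[1+2\beta_n+o(1)],\qquad X_n=-2Z^2\epsilon np(n)[\beta_n+o(1)].\tag{26}
$$

If $J_\perp=0$, then $Q_n=(n+1)p(n)$. The attraction $X_n$ is then $O(\epsilon Q_n)$ at every distance and never overcomes the repulsion.

If $J_\perp>0$, the spreading of the magnons along the layers changes the balance. Equation (17) gives $Q_n\asymp np(n)$ for $\epsilon n\le1$, but only

$$
Q_n\simeq\frac{J_2\ln(\epsilon n)}{4\pi J_\perp\epsilon}\,p(n)\qquad(\epsilon n\gg1).
$$

The ratio $|X_n|/Q_n$ is still $O(\epsilon)$ for $n\le1/\epsilon$, and $o(1)$ for $n\le\epsilon^{-2}$. For $\epsilon^{-2}\le n\le4n_*$ we have $\ln(\epsilon n)\simeq\ln(1/\epsilon)$, and Eqs. (24) and (26) give

$$
V_2(n)=2Z^2\epsilon p(n)\Big[\frac{1+2\beta_n}3\,n_*-\beta_nn+o(n_*)\Big],\tag{27}
$$

with $n_*$ as in Eq. (4).

Since $(1+2\beta_n)/3\ge\beta_n$, in both cases we have, for $n_0$ large enough,

$$
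\begin{aligned}
V_2(n)&\ge c\min(1,n^2\epsilon)\,Q_n&&(n_0\le n\le(1-\eta)n_*),\\
|V_2(n)|&\le CQ_n&&(n_0\le n\le4n_*).
\end{aligned}\tag{28}
$$

For $n<m\le2n$ we compare $V_2(m)$ with $V_2(n)$ in the same box, $\ell=8n$. Because $Q_{m+1}\le C\epsilon Q_m$, their ratio is at most $C(\epsilon+n^{-2})$ in magnitude. For $m>2n$, Eq. (6) makes the ratio $o(1)$. We first fix $n_0$ large and then take $\epsilon$ small, so that Eqs. (10) and (11) cover $n\le n_0$. It follows that, for all $1\le n\le(1-\eta)n_*$,

$$
V_2(n)>0,\qquad|V_2(m)|\le\tfrac13V_2(n)\quad(m>n).\tag{29}
$$

By Eqs. (7), (10) and (28), we also have $B(n)=o(V_2(n))$ uniformly in this range.

It remains to minimize Eq. (3), including all the many-wall terms. Let $e_n$ be the energy per site of $\langle n\rangle$, with $2\le n\le(1-\eta)n_*$, and put $P=-e_n$. Suppose that

$$
V_2(n)-V_2(n+1)+B(n)<P<V_2(n-1)-V_2(n)-B(n-1).\tag{30}
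$$

Then $P>0$, so $\langle n\rangle$ lies below the ferromagnet.

For any other periodic stacking, consider $E-e_n\sum n_\alpha$. A domain of width $m\neq n$ contributes $U(m)=V_2(m)-V_2(n)+P(m-n)$. A many-wall term differs from its value in $\langle n\rangle$ only if it contains such a domain, and we assign the difference to the narrowest one. The total assigned to a domain of width $m$ is at most $B(\min(m,n))$ in magnitude.

In every case $U(m)$ exceeds this amount. For $m=n\pm1$, that is Eq. (30). For $m\ge n+2$, Eq. (29) and $P>\frac23V_2(n)$ give $U(m)\ge U(n+1)$. For $m\le n-2$,

$$
U(m)\ge V_2(m)-(n-m)V_2(n-1)\ge\tfrac13V_2(m)>B(m).
$$

Thus $\langle n\rangle$ is the unique ground state whenever Eq. (30) holds.

At $\lambda=2.1$ we have $P<0$, while at $\lambda=1.9$ we have $P\simeq0.4S\epsilon/n\gg V_2(n)$. By continuity, $P=\frac32V_2(n)$ somewhere in between, and Eq. (30) holds on an interval around that point. Cauchy's estimate in $\lambda$, applied to Eq. (6), gives

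$$
\partial_\lambda(e_n-e_m)=4S\epsilon\,(1/n-1/m)[1+o(1)]>0\qquad(2\le n<m),
$$

which orders the intervals. This proves (A) and the first part of (B).

For the second part of (B), note that $\beta_n$ returns to $1-O(\epsilon)$ within every $O(\epsilon^{-1/2})$ consecutive values of $n$. By Eq. (27), for each $\lambda$ there is an $n_1$ between $(1+\eta/2)n_*$ and $(1+\eta)n_*$ with $V_2(n_1)\le-cQ_{n_1}$. The comparison made below Eq. (28) shows that $B(n_1)$ and every $V_2(m)$ with $m>n_1$ are $o(|V_2(n_1)|)$. Hence $n_1e_{n_1}<me_m$ for all $m>n_1$. If $e_m\le0$, it follows that $e_{n_1}<e_m$. If $e_m>0$, the ferromagnet is lower. In neither case is $\langle m\rangle$ a ground state.

These results have three limitations. They concern flat walls in the sense defined above Eq. (2), and we have not controlled the processes that reverse a spin completely. The spin is held fixed while $D$ is taken large, which is the opposite order of limits to that of Refs. [4,5]. Finally, we have not excluded mixed phases near the cutoff, or in the margins left by the terms $B$ in Eq. (30), although those margins are a vanishing fraction of the range of $P$ occupied by $\langle n\rangle$.

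In conclusion: 1) At finite $S$ the magnon clouds of two walls repel throughout the domain between them. This removes the near-zeros of the harmonic interaction, and no phases are skipped at $n\sim(D/J_2)^{1/2}$. 2) When in-plane fluctuations are neglected, the infinite sequence proposed in Refs. [4,5] exists at fixed large $D$ for every $S\ge3/2$, and it contains every $\langle n\rangle$. 3) When they are included, as in the isotropic model $J_\perp=J_0$, the exchange of magnons eventually wins, and the sequence $\langle n\rangle$ ends at $n\simeq3(2S-1)^2D^2\ln(D/J_2)/(8\pi S^3J_2J_\perp)$.
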